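\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Isolating the odderon with polarization in exclusive vector meson hadroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photon exchange dominates exclusive $J/\psi$ and $\Upsilon$ production at the LHC, where the estimated odderon to photon ratio is 0.06--0.4. We show that the hierarchy is reversed for mesons with zero helicity and small transverse momentum. At the lowest order the ratio in this channel grows as the squared logarithm of the meson mass. Its coefficient depends neither on the proton wave function nor on the gap survival probability. For a Gaussian proton, with subleading terms and absorption included, the ratio at $p_T\to0$ exceeds 220 for $J/\psi$ and 1900 for $\Upsilon$ at the central value of the coupling, and 14 and 120 at the lowest value. We also construct a $p_T$-integrated angular moment that is never positive for photon exchange in $pp$ collisions and is positive for the odderon in the heavy quark limit. Both observables need only the decay leptons.
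\end{abstract}

\section{Introduction}

Three gluons in a symmetric color singlet state form a $C$-odd exchange that survives at high energy, the odderon~\cite{review}. A comparison of elastic $pp$ and $p\bar p$ data has provided evidence for a $C$-odd amplitude~\cite{totem}, although the interpretation is still debated~\cite{status}. The odderon has not been seen in a process with a hard scale.

A natural candidate is $pp\to pp+V$ or $p\bar p\to p\bar p+V$ with $V=J/\psi,\Upsilon$, where the meson is made by Pomeron--odderon fusion~\cite{smn}. The difficulty is that Pomeron--photon fusion gives the same final state. The QCD estimates of Refs.~\cite{bmsc,motyka} give an odderon to photon ratio $R=0.06$--$0.15$ for $J/\psi$ and $0.15$--$0.4$ for $\Upsilon$ at the LHC. A transverse momentum cut on one proton raises $R$ about tenfold~\cite{motyka}. Cuts on both protons cost the odderon about one order of magnitude and the photon more than two~\cite{bmsc}. Such cuts require forward detectors, and they select the region in which the photon amplitude is most affected by rescattering~\cite{kmr,ss}.

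The idea that decay angles help to separate the two mechanisms is due to Lebiedowicz, Nachtmann and Szczurek~\cite{lns}, who studied $\phi$ production in a Regge model with fitted couplings. For heavy mesons, the polarizations were summed over in~\cite{bmsc}, and longitudinal photons were neglected in~\cite{ss}.

Here we evaluate the zero-helicity part of the amplitudes of~\cite{bmsc} analytically. We obtain a universal odderon to photon ratio, Eq.~(\ref{universal}), a lower bound on the ratio that includes absorption, Eq.~(\ref{bound}), and a sign rule for the photon background, Eq.~(\ref{sign}). The bound exceeds $R$ by two to four orders of magnitude, and no proton has to be measured.

\section{Formalism}

We use the lowest order $k_T$-factorized amplitudes of~\cite{bmsc}, with a nonrelativistic meson of mass $M$ and no proton helicity flip. Protons $A$ and $B$ lose momentum fractions $x_{A,B}$ and transverse momenta $q_{A,B}$. The meson has four-momentum $P$ and transverse momentum $p=q_A+q_B$, and $x_Ax_Bs=M_T^2=M^2+p^2$. Products of transverse two-vectors are Euclidean.

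The proton impact factors are proportional to
\begin{align}
F_P(k_1,k_2)&=F(k_1+k_2,0,0)-F(k_1,k_2,0),\nonumber\\
F_O(k_1,k_2,k_3)&=F(k,0,0)-\sum_iF(k_i,k-k_i,0)+2F(k_1,k_2,k_3),
\label{ff}
\end{align}
with $k=\sum_ik_i$. Here $F=\langle\exp(i\sum_jk_j\cdot y_j)\rangle$ is an average over the transverse positions of the three valence quarks. We assume that their distribution is smooth in the relative coordinates, falls rapidly, and is symmetric under permutations and rotations.

Let a gluon or photon with momentum $l$ from $A$ fuse with gluons $k_1,k_2$ from $B$. Put $K=k_1+k_2$ and $D_\pm=M^2+l^2+(k_1\pm k_2)^2$. The vertex, Eq.~(16) of~\cite{bmsc}, is proportional to
\[
-\frac{x_Bp_B^\mu+l_\perp^\mu}{D_+}
+\frac{l_\perp^\mu+p_B^\mu\,[\,x_B-4k_1\cdot k_2/(sx_A)\,]}{D_-}.
\]
Since $D_+-D_-=4k_1\cdot k_2$ and $M_T^2-D_+=2l\cdot K$, it equals
\begin{equation}
\frac{4k_1\cdot k_2}{D_+D_-}\,J^\mu,\qquad
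J^\mu=l_\perp^\mu+\frac{2\,l\cdot K}{M_T^2}\,x_Bp_B^\mu .
\end{equation}
Up to a common constant, Eqs.~(18) and (5) of~\cite{bmsc} become
\begin{align}
\cM^\mu_{\gamma P}&=w_B\,F(l,0,0)\,\frac{J^\mu}{l^2}\int\frac{d^2k_1}{\pi}\,F_P(k_1,k_2)\,W,
\label{mg}\\
\cM^\mu_{PO}&=-i\eta\,w_A\int\frac{d^2Q}{\pi Q^2}\,F_P(Q,l)\,\frac{J^\mu}{l^2}
\int\frac{d^2k_1}{\pi}\,F_O(k_1,k_2,-Q)\,W .
\label{mo}
\end{align}
Here $Q$ is the momentum of the spectator gluon, $l=q_A-Q$ and $K=q_B+Q$, with $Q=0$ in~(\ref{mg}). Also
\begin{equation}
W=-\frac{k_1\cdot k_2}{k_1^2k_2^2}\,\frac{M^4}{D_+D_-},\qquad
\eta=\frac{5}{24}\,\frac{\bar\alpha_s^{3/2}\alpha_s^{1/2}}{\alpha_{\rm em}e_Q}.
\end{equation}
The couplings $\bar\alpha_s$ and $\alpha_s$ belong to the proton and to the heavy quark, whose charge is $e_Q$. The value of $\eta$ follows from the prefactors of the two amplitudes after the color sums. These are $-\frac{16}{3}is\,e^2e_Q\bar g^2g^2/(2\pi)^3$ and $-\frac{10}{9}s\,\bar g^5g^3/(2\pi)^5$. As in~\cite{bmsc,motyka}, Pomeron evolution is represented by real factors $w_{A,B}=(x_0/x_{A,B})^\lambda$. The mirror amplitudes, with $A\leftrightarrow B$, must be added.

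In the meson rest frame let $n_A$ and $n_B$ be unit vectors along $\vec p_A$ and $-\vec p_B$. In terms of the Collins--Soper axes~\cite{cs}, $n_{A,B}=\hat z\cos\chi\pm\hat x\sin\chi$ with $\tan\chi=p_T/M$. Contracting $J$ with $P/M-Mp_{A,B}/(P\cdot p_{A,B})$ and using $P\cdot J=-l^2$ gives
\begin{equation}
n_B\cdot\vec J=\frac{l^2}{M},\qquad
n_A\cdot\vec J=-\frac1M\Big(l^2+\frac{2M^2}{M_T^2}\,l\cdot K\Big).
\label{proj}
\end{equation}
The factor $l^2$ in the first relation has two effects. In~(\ref{mg}) it cancels the photon pole. In~(\ref{mo}) it makes the $Q$ integral logarithmic up to the scale $M$.

Let $I_\gamma(q_A,q_B)$ and $I_O(q_A,q_B)$ denote (\ref{mg}) and (\ref{mo}) without the prefactors $w_B$ and $-i\eta w_A$, and with $J^\mu/l^2$ replaced by 1. At $p=0$ we define the real profiles
\[
\cA_{\gamma,O}(b)=\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot b}\,I_{\gamma,O}(q,-q),
\]
where $b$ is the impact parameter of the collision. Rescattering multiplies them by the elastic $S$-matrix $S(b)$~\cite{kmr,ss}.

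At $p=0$ we have $n_A=n_B=\hat z$, and the exchange $A\leftrightarrow B$ reverses $\hat z$. The full zero-helicity amplitude is therefore
\begin{equation}
\cM_z=\frac{w_B\mp w_A}{M}\;S(b)\,\big[\cA_\gamma(b)+i\eta\,\cA_O(b)\big],
\end{equation}
with the upper sign for $pp$ and the lower sign for $p\bar p$. The prefactor expresses the known two-source interference~\cite{kn,bmsc}. Because of it, a $pp$ measurement must be made away from rapidity $y=0$. It cancels in the odderon to photon ratio of the zero-helicity cross-sections $d\sigma/dy\,dp_T^2$ at $p_T=0$:
\begin{equation}
R_0=\eta^2\,\frac{\|S\cA_O\|^2}{\|S\cA_\gamma\|^2},\qquad
\|f\|^2=\int d^2b\,|f|^2 .
\label{r0}
\end{equation}
The proton momenta are integrated over here.

We now evaluate the profiles at leading power in $1/M$, keeping all logarithms and constants. The factor $M^4/D_+D_-$ may be set to 1 in every term of~(\ref{ff}) that then converges at large momenta. This covers all terms in which $k_1$ and $k_2$ attach to different quarks. In those terms the form factor allows at most one of the two momenta to grow with $Q$, and the integrand then falls at least as $|Q|^{-3}$.

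If $k_1$ and $k_2$ attach to the same quark, put $k_{1,2}=K/2\pm\kappa$ and $v=\kappa^2+K^2/4$. Then $k_1^2+k_2^2=2v$, and the azimuthal average of $1/k_i^2$ is $1/|v-K^2/2|$. Hence
\begin{equation}
H\equiv\int\frac{d^2k_1}{\pi}\,W
=\frac{M^4}{D_+}\int_{K^2/4}^\infty\frac{dv}{v}\,
\frac{\sgn(v-K^2/2)}{M^2+l^2-K^2+4v}.
\label{H}
\end{equation}
For $l^2,K^2\ll M^2$ this is $\ln(M^2/4K^2)$. It agrees at leading power with the Fourier transform $H_{\rm cut}(K)$ of $\theta(|d|-d_0)/(\pi d^2)$, where $d_0=4e^{-\gamma_E}/M$.

The difference between $H$ and $H_{\rm cut}$ matters only for $Q\sim M$, which requires all the gluons to attach to one quark in each proton. In that region $l^2=K^2=Q^2$, and (\ref{H}) gives $H=-\xi\ln(1-\xi^2)$ with $\xi=M^2/(M^2+2Q^2)$. For $Q_0\ll M$,
\begin{equation}
\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}H=-\int_0^{\xi(Q_0)}\!d\xi\,\frac{\ln(1-\xi^2)}{1-\xi}
=\frac12\ln^2\frac{M^2}{4Q_0^2}+C,\qquad C=\frac{\pi^2}{12}-\ln^22 .
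\label{hard}
\end{equation}
The same integral of $H_{\rm cut}$ has no constant term, because
\[
\int_0^\infty\frac{dQ^2}{Q^2}\,Q^{2\epsilon}H_{\rm cut}
=\Big(\frac{M^2}{4}\Big)^{\epsilon}\frac{e^{2\gamma_E\epsilon}\,\Gamma(1+\epsilon)}{\epsilon^2\,\Gamma(1-\epsilon)}
=\frac{(M^2/4)^\epsilon}{\epsilon^2}+O(\epsilon).
\]
So $C$ must be added as a contact term.

Let $r_j$ and $y_j$ be the quark positions in $A$ and $B$, with quark 1 of $A$ emitting $l$. Define
\[
d_j=b+r_1-y_j,\qquad d_j'=b+r_2-y_j,\qquad u_j=\ln(d_j'^2/d_j^2).
\]
In position space a spectator attached to quark $j$ of $B$ gives the factor $u_j$. Gluons $k_1,k_2$ attached to quarks $i,j$ give $d_i\cdot d_j/(\pi d_i^2d_j^2)$. With the weights in~(\ref{ff}) we obtain
\begin{align}
\cA_\gamma&=\frac1\pi\Big\langle\frac{\theta(|d_1|-d_0)}{d_1^2}-\frac{d_1\cdot d_2}{d_1^2d_2^2}\Big\rangle,
\label{ag}\\
\cA_O&=\frac1\pi\Big\langle\frac{\theta(|d_1|-d_0)}{d_1^2}(u_1-u_2)
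-2\,\frac{d_1\cdot d_2}{d_1^2d_2^2}(u_1-u_3)+\pi C\,\delta^2(d_1)\Big\rangle .
\label{ao}
\end{align}
All results below hold at this leading power.

\section{Results}

The mass enters (\ref{ag}) and (\ref{ao}) only through $d_0$. Near $d_1=0$ the two integrands behave as $1/d_1^2$ and $-\ln d_1^2/d_1^2$, and the other logarithms have finite averages there. Let $\Omega(b)=\langle\delta^2(d_1)\rangle$, and let $L$ be the logarithm of $M^2$ in units of a hadronic scale. Then
\[
\cA_\gamma=L\,\Omega(b)+O(1),\qquad \cA_O=\tfrac12L^2\,\Omega(b)+O(L).
\]
The remainders are square integrable, since color neutrality makes them fall faster than $1/b^2$. The two amplitudes have the same leading profile, so they are absorbed equally. For every wave function in our class and every $S$ with $S\Omega\neq0$,
\begin{equation}
R_0=\Big(\frac{5}{48}\Big)^2\,\frac{\bar\alpha_s^3\,\alpha_s}{\alpha_{\rm em}^2e_Q^2}\;L^2\,\big[1+O(1/L)\big].
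\label{universal}
\end{equation}
In contrast, $R$ is proportional to a gap survival factor of a few percent and inversely proportional to the large logarithm in the photon flux.

At the physical masses $L$ is moderate, and the subleading terms must be kept. We do this for an oscillator wave function of the type used in~\cite{lr}, with the center of mass fixed, and for absorption that is complete at $b=0$:
\begin{equation}
F=\exp\Big[-\frac{B_p}{4}\sum_{i<j}(k_i-k_j)^2\Big],\qquad
S=1-e^{-b^2/8B_p},\qquad
L\equiv\ln\frac{3e^{\gamma_E}B_pM^2}{8}.
\label{model}
\end{equation}
The value $B_p=5$~GeV$^{-2}$ reproduces the Dirac radius of the proton. It also gives an elastic slope of 20~GeV$^{-2}$ and $\sigma_{\rm tot}=98$~mb, close to the LHC values. We bound the denominator of~(\ref{r0}) from above and the numerator from below.

For the photon, the azimuthal average used in~(\ref{H}) gives
\[
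I_\gamma(q,-q)=e^{-B_pq^2}\ln\frac{M^2}{4q^2}
-e^{-B_pq^2/4}\Big[2E_1\big(\tfrac34B_pq^2\big)-E_1\big(\tfrac38B_pq^2\big)\Big].
\]
Insert $E_1(ax)=\int_a^\infty e^{-tx}dt/t$ and write the logarithm as $E_1(t_0B_pq^2)$, with $t_0=4e^{-\gamma_E}/(B_pM^2)$. At leading power $I_\gamma=\int dt\,m(t)\,e^{-tB_pq^2}$, where
\[
m(t)=\frac{1}{t-1/4}\quad(\tfrac58<t<1),\qquad
m(t)=\frac1{t-1}-\frac1{t-1/4}\quad(t>1+t_0).
\]
This weight is positive and its integral is $L$. The Fourier transform $g_t$ of $e^{-tB_pq^2}$ satisfies
\[
8\pi B_p\|Sg_t\|^2=\frac{t}{(t+2)(t+4)}\le\frac{1}{6+4\sqrt2}.
\]
The triangle inequality then gives
\begin{equation}
\|S\cA_\gamma\|^2\le\frac{L^2}{8\pi B_p(6+4\sqrt2)} .
\label{upper}
\end{equation}

For the odderon we compute the Gaussian moments
\[
\int d^2b\,e^{-b^2/2\beta}\cA_O(b)=\frac{\beta}{\Sigma}\,\Phi(c),\qquad
\Sigma=\beta+2B_p,\qquad c=1-\frac{3B_p}{2\Sigma}.
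\]
With this weight the vectors $d_j,d_j'$ are jointly Gaussian, with variance $\Sigma$ per component. For $i\ne j$ the pairs $(d_i,d_j)$ and $(d_j,d_j')$ have correlation $c$, and $(d_i,d_j')$ has correlation $c'=2c-1$. After rescaling to $\langle d_j^2\rangle=1$, $\Phi$ is the average of the bracket in~(\ref{ao}).

Let $e$ be one of these vectors, with correlations $a_1,a_2$ with $d_1,d_2$. For $a_1<1$, the mean of $\ln e^2$ at fixed $d_1$ is
\[
\ln(1-a_1^2)-\gamma_E+\int_0^{a_1^2d_1^2/(1-a_1^2)}\frac{dt}{t}\,\big(1-\exp(-t)\big).
\]
Define $L_c=L-\ln[2(1-c)]$ and $h(a)=-\Li\big(-a^2/(1-a^2)\big)$. Integration over $|d_1|>d_0$ gives
\begin{equation}
\Big\langle\frac{\ln e^2}{d_1^2}\Big\rangle=L_c\big[\ln(1-a_1^2)-\gamma_E\big]+h(a_1),\qquad
-\Big\langle\frac{\ln d_1^2}{d_1^2}\Big\rangle=\frac{L_c^2}{2}+\gamma_EL_c-\frac{\pi^2}{12}.
\label{first}
\end{equation}

In the second term of~(\ref{ao}) we exponentiate $1/d_1^2$ and $1/d_2^2$ with Schwinger parameters. The Gaussian integral and the two parameter integrals are elementary:
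\[
\Big\langle\frac{d_1\cdot d_2}{d_1^2d_2^2}\,\exp(-\tau e^2)\Big\rangle
=\frac{1}{c(1+\nu\tau)}\,
\ln\frac{[1+(1-a_1^2)\tau][1+(1-a_2^2)\tau]}{(1+\tau)(1-c^2+\Delta\tau)},
\]
where $\nu=1-a_1a_2/c$ and $\Delta=1-a_1^2-a_2^2-c^2+2a_1a_2c$. We then use
\[
\ln x=\int_0^\infty\frac{d\tau}{\tau}\big[\exp(-\tau)-\exp(-\tau x)\big],\qquad
\int_0^\infty\frac{\ln(1+xt)\,dt}{t(1+t)}=\frac{\pi^2}{6}-\Li(1-x).
\]
The average with $\ln e^2$ in place of the exponential equals $-Y(a_1,a_2)/c$, plus a term independent of $a_{1,2}$ that cancels in $u_1-u_3$. Here
\begin{align*}
Y(a_1,a_2)={}&\ln(1-c^2)\ln\nu+\Li\Big(1-\frac1\nu\Big)+\Li\Big(1-\frac{\Delta}{\nu(1-c^2)}\Big)\\
&-\sum_{i=1}^2\Li\Big(1-\frac{1-a_i^2}{\nu}\Big).
\end{align*}
For $e=d_1$ one has $\nu=0$, and direct integration gives $Y(1,c)=\frac12\ln^2(1-c^2)$. Adding (\ref{first}) and the contact term,
\begin{align}
\Phi(c)={}&\frac{L_c^2}{2}+L_c\ln\frac{(1-c^2)^2}{1-c'^2}-\ln^22+2h(c)-h(c')\nonumber\\
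&+\frac2c\big[Y(c,c')+Y(c,c)-Y(1,c)-Y(c',c')\big].
\label{phi}
\end{align}
We need $\beta=4B_p$ and $\beta=2B_p$, that is $c=\frac34$ and $c=\frac58$. The last bracket is then $-0.0803$ and $-0.0249$, and
\[
\Phi(\tfrac34)=\tfrac12L^2-0.6725L+0.3162,\qquad
\Phi(\tfrac58)=\tfrac12L^2-0.6384L+0.2693 .
\]

Take $f=e^{-b^2/8B_p}$, so that $\|f\|^2=4\pi B_p$ and $\int d^2b\,fS\cA_O=\frac23\Phi(\frac34)-\frac12\Phi(\frac58)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|S\cA_O\|^2\ge\frac{\big[4\Phi(\frac34)-3\Phi(\frac58)\big]^2}{144\pi B_p}.
\label{lower}
\end{equation}
Together with~(\ref{upper}) this yields
\begin{equation}
R_0\;\ge\;\frac{3+2\sqrt2}{9}\;\eta^2\,\Big(\frac L2-0.775+\frac{0.457}{L}\Big)^2 .
\label{bound}
\end{equation}

For $J/\psi$ we have $L=3.467$ and $R_0\ge0.769\,\eta^2$. For $\Upsilon$ we have $L=5.700$ and $R_0\ge3.00\,\eta^2$. The same numbers are valid without absorption. For $S=1$, the choice $f=e^{-b^2/4B_p}$ and the bound $8\pi B_p\|g_t\|^2=1/t\le8/5$ give $R_0\ge\frac58\eta^2\Phi(\frac58)^2/L^2$, which is $0.86\,\eta^2$ and $3.19\,\eta^2$.

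We take $\alpha_s=0.38$ and $0.21$ from~\cite{bmsc}, so that $\eta^2=697\,\bar\alpha_s^3$ and $1540\,\bar\alpha_s^3$. Table~1 shows the bounds in the three scenarios of~\cite{bmsc,motyka}. These have $\bar\alpha_s=0.3$, $0.75$ and $1$, with no absorption in the first.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}\hline\hline
 & $J/\psi$ & $\Upsilon$\\ \hline
$R$ at $y=0$, from \cite{bmsc,motyka} & 0.13--0.06--0.15 & 0.34--0.16--0.38\\
lower bound on $R_0$, Eq.~(\ref{bound}) & 14--220--530 & 120--1900--4600\\
estimated signal fraction, Eq.~(\ref{frac}) & 2.1--1.6--3.8\,\% & 5--4--10\,\%\\ \hline\hline
\end{tabular}
\end{center}
\caption{Odderon to photon ratios at the LHC. The three entries refer to the pessimistic, central and optimistic scenarios. The first row uses the Fukugita--Kwieci\'nski form factor and the others use~(\ref{model}).}
\end{table}

The point $q_A=q_B=0$ provides an independent check of~(\ref{phi}) and a comparison of proton models. Let $\varphi(k^2)=F_P(k,-k)$. If $F$ depends only on $\sum_{i<j}(k_i-k_j)^2$, then at this point $F_O=\sum_i\varphi(k_i^2)-2\varphi(\frac12\sum_ik_i^2)$. Azimuthal averaging in momentum space gives, with $\mu=M/2$,
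\begin{align*}
I_O(0,0)=C+\int_0^{\mu^2}\frac{du}{u}\,\varphi(u)\Big[&\varphi(u)\ln\frac{\mu^2}{u}+2\int_u^{\mu^2}\frac{dv}{v}\,\varphi(v)\\
&-2\int_{u/4}^{\mu^2}\frac{dv}{v}\,\sgn\Big(v-\frac u2\Big)\,\varphi\Big(v+\frac u2\Big)\Big].
\end{align*}
For the Gaussian this is $\frac12(L-\ln2)^2+0.2003$, which is also the $c\to1$ limit of~(\ref{phi}). The Fukugita--Kwieci\'nski model~\cite{fk} has $\varphi(u)=u/(u+m_\rho^2/12)$. With $L'=\ln(3M^2/m_\rho^2)$ it gives $I_\gamma=L'$ and
\[
I_O=\tfrac12L'^2-L'+\tfrac{7}{12}\pi^2-3\ln^22-4\Li(\tfrac14)+4\Li(-\tfrac12).
\]
The forward ratio $I_O/I_\gamma$ is then 1.32 for $J/\psi$ and 2.30 for $\Upsilon$, against 1.17 and 2.23 for the Gaussian. The two models agree closely.

The zero-helicity rate is measured with the decay leptons. Their direction $\hat k$ in the meson rest frame is distributed as $|\vec\cM|^2-|\hat k\cdot\vec\cM|^2$. It follows that weighting events with
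\begin{equation}
2\,n\cdot n'-5\,(n\cdot\hat k)(n'\cdot\hat k)
\label{weight}
\end{equation}
projects out $\mathrm{Re}\,(n\cdot\vec\cM)(n'\cdot\vec\cM)^*$. For $n=n'=\hat z$ the weight is $2-5\cos^2\theta$.

To estimate the size of the signal we compare it with the transverse photon rate. For the latter we take $I_\gamma\simeq Le^{-B_pq^2}$ and neglect absorption and two-source interference. The fraction of small-$p_T$ events that are odderon induced with zero helicity is then
\begin{equation}
f_0\simeq\frac{4\pi\eta^2\|S\cA_O\|^2}{M^2L^2}\,\frac{(w_B-w_A)^2}{w_B^2\ell_A+w_A^2\ell_B},\qquad
\ell_i=\ln\frac{1}{2B_px_i^2m_p^2}-1-\gamma_E .
\label{frac}
\end{equation}
The last row of Table~1 uses our lower bounds on the norm, $\sqrt s=13$~TeV, $y=3.5$, and $\lambda=0.2$ ($0.35$) for $J/\psi$ ($\Upsilon$).

At finite $p_T$ the axes $n_{A,B}$ are tilted with respect to $\hat z$. A fraction of about $p_T^2/2M^2$ of the transverse photon rate then appears as zero helicity. For $p_T<0.3$~GeV this averages to 0.23\% for $J/\psi$ and 0.025\% for $\Upsilon$. Before any extrapolation to $p_T=0$, the estimated odderon to photon ratio in this bin is thus 6--16 for $J/\psi$ and of order 100 for $\Upsilon$.

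The effect of the tilt can be removed, so that events at all $p_T$ can be used. Let $N$ be the $pp$ cross-section at fixed $y$, weighted with~(\ref{weight}) for $n=n_A$ and $n'=n_B$, and integrated over all transverse momenta. The photon and the odderon do not interfere in $N$, because in position space their amplitudes are $S$ times a real and an imaginary function, respectively.

Let $\rho$ be the transverse charge density of the proton and $E$ its radial field, $\nabla\cdot E=\rho$. Let $T$ be the photoproduction profile, that is, the Fourier transform of the $k_1$ integral in~(\ref{mg}) times the factor $w$. Subscripts $A,B$ indicate the proton on which a function is centered. We assume only that $\rho\ge0$, that $T\ge0$ is non-increasing with distance, and that $|S(b)|$ is non-decreasing and tends to 1. The model~(\ref{model}) has these properties, since $m(t)\ge0$. We claim that
\begin{equation}
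N_\gamma\le0 .
\label{sign}
\end{equation}

To prove this, let $z$ be the transverse position of the meson, and put
\[
U=\rho_AT_B+\rho_BT_A,\qquad X_A=E_A\cdot\nabla T_B,\qquad X_B=E_B\cdot\nabla T_A .
\]
The factor $l\cdot K/l^2$ from~(\ref{proj}) turns $\rho_AT_B$ into $X_A$. At leading power, the sum of (\ref{mg}) and its mirror image therefore has
\[
M\,n_A\cdot\vec\cM=-S\,(U+2X_A),\qquad M\,n_B\cdot\vec\cM=S\,(U+2X_B).
\]
By Parseval's identity, up to a positive constant,
\[
N_\gamma=-\int d^2b\,|S|^2\int d^2z\,\big[U^2+4X_AX_B+2UX_A+2UX_B\big].
\]

The first term in the bracket is non-negative. The field $E_A$ points away from $A$, and $\nabla T_B$ points towards $B$. Hence $X_A\ge0$ inside the circle with diameter $AB$ and $X_A\le0$ outside it. The same holds for $X_B$, so $X_AX_B\ge0$ everywhere.

Next, $UX_A=\rho_AE_A\cdot T_B\nabla T_B+T_AE_A\cdot\rho_B\nabla T_B$. With $A$ at the origin, each of these two terms has the form $G(z)\cdot\nabla\Psi(z-b)$. Here $G$ points radially outwards, and $\Psi\ge0$ is radial and non-increasing. Its integral is
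\[
-\int d^2z\;G\cdot\nabla\big[(1-|S|^2)*\Psi\big].
\]
This is non-negative, because a convolution of non-negative radial non-increasing functions is again radial and non-increasing. The term $UX_B$ is treated in the same way, which proves~(\ref{sign}).

For the odderon, (\ref{proj}) gives $Mn_B\cdot\vec J/l^2=1$ and, at leading power, $Mn_A\cdot\vec J/l^2=1-2\,l\cdot p/l^2$. The term with $l\cdot p$ has a convergent $Q$ integral and so produces only one logarithm. By~(\ref{hard}), both projections contain the same double logarithm, $\frac12L^2\rho_A\rho_B$. In the same normalization, for $y\ne0$,
\begin{equation}
N_O=\frac{\eta^2L^4}{4}\,(w_A-w_B)^2\int d^2b\,|S|^2\int d^2z\,\rho_A^2\rho_B^2\;\big[1+O(1/L)\big].
\end{equation}
This is positive at large $L$, whereas $N_\gamma$ is non-positive and only of order $L^2$. We have not evaluated the $O(1/L)$ terms in $N_O$. Whatever their size, photon exchange with monotonic absorption cannot produce a positive $N$ in this framework.

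These results share the approximations of~\cite{bmsc,motyka}. The dependence on $\bar\alpha_s^3$ remains, and a compact diquark would reduce the odderon coupling~\cite{des}. Odderon evolution and the Sudakov factor are omitted. As a rough guide to the latter, one may insert the factor $\exp[-\frac{3\alpha_s}{4\pi}\ln^2(M^2/4Q^2)]$, known from two-gluon fusion~\cite{durham}, into the double logarithm. This multiplies $R_0$ and $f_0$ by $[(1-e^{-\zeta})/\zeta]^2$ with $\zeta=3\alpha_sL^2/4\pi$, which is about 0.4 for $J/\psi$ and 0.25 for $\Upsilon$.

Relativistic corrections allow a helicity flip in the $\gamma\to V$ transition. At $p=0$ rotational invariance makes that amplitude proportional to $l\cdot K=-l^2$, so the photon pole still cancels in $R_0$. In $N$ it would have to be subtracted using photoproduction data. Proton dissociation, feed-down and the dilepton continuum are not treated here.

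In summary, at the lowest order in QCD, exclusive $J/\psi$ and $\Upsilon$ mesons with zero helicity and small $p_T$ are produced mainly by the odderon. They form an estimated few percent of the small-$p_T$ sample at forward LHC rapidities, and they can be sought without proton detectors.

\end{document}
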